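\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dK}{d_{Kol}}
\newcommand{\elaw}{\stackrel{\rm Law}{=}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Gaussian Fluctuations of Conic Intrinsic Volumes:
Steering the Steiner Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intrinsic volumes of a closed convex cone $C\subset\R^d$ form the law of
an integer-valued random variable $V_C$, with mean $\delta_C$ and variance
$\tau_C^2$. Goldstein, Nourdin and Peccati proved central limit theorems
(CLTs) for $V_C$ and for the squared length of the projection of a Gaussian
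vector onto $C$, together with a Berry-Esseen bound for $V_C$. We give a short
proof of their theorem, in two steps: (1) a first order expansion inside the
Bou\'e--Dupuis formula traps the log-Laplace transform of the squared
projection length between two explicit functions, which gives both CLTs, and
(2) the maximum principle on a square turns the same estimate into a rate. The
argument needs no Stein equation, Poincar\'e inequality, concentration bound or
chaos expansion, and it never differentiates the projection. It also yields
the stronger bound $20/\sqrt{\log^+(\tau_C^3/\delta_C)}$ on the Kolmogorov
distance between the standardised $V_C$ and the normal law.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The probability that a randomised linear inverse problem is solved by convex
optimisation is governed by the {\it conic intrinsic volumes} of a certain
cone $C$. Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} and McCoy and Tropp
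\cite{MT} showed that these numbers, viewed as the law of a random variable
$V_C$, concentrate around their mean, and thereby explained why such problems
have sharp thresholds. Goldstein, Nourdin and Peccati \cite{GNP} then
identified the shape of the threshold, by proving a quantitative CLT for $V_C$.
The aim of this paper is to give a simpler proof of their main result, which is
restated below as Theorem \ref{t:main}.

\medskip

As in \cite{GNP,MT}, we use the Steiner formula to replace $V_C$ by
$\|\Pi_C({\bf g})\|^2$, where ${\bf g}$ is a standard Gaussian vector and
$\Pi_C$ is the projection onto $C$. We then write the log-Laplace transform of
this variable as the value of a control problem, in which one steers a Brownian
motion at a quadratic cost. The function $\|\Pi_C(\cdot)\|^2$ differs from its
tangent plane by at most the square of the displacement, so the error made in
linearising it can be absorbed into the cost. The linearised problem is solved
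by maximising a parabola, and its value is the log-Laplace transform of a normal
law.

\subsection{Background on conic geometry}

Throughout, $C\subset\R^d$ is a non-empty closed convex cone,
${\bf g}\sim{\cal N}(0,I_d)$ and $N\sim{\cal N}(0,1)$. We write
$\dK(Y,N)=\sup_{u\in\R}|P[Y\le u]-P[N\le u]|$.

\medskip

\noindent\underline{\it Projections and polarity.} Let $\Pi_C({\bf x})$ be the
point of $C$ nearest to ${\bf x}$, and let
$C^0=\{{\bf y}:\langle{\bf x},{\bf y}\rangle\le0\mbox{ for all }{\bf x}\in C\}$
be the {\it polar cone}. Moreau's decomposition \cite{Mo} states that, for
every ${\bf x}\in\R^d$,
\begin{equation}\label{e:moreau}
{\bf x}=\Pi_C({\bf x})+\Pi_{C^0}({\bf x})\quad\mbox{and}\quad
\langle\Pi_C({\bf x}),\Pi_{C^0}({\bf x})\rangle=0.
\end{equation}

\noindent\underline{\it Intrinsic volumes and the Steiner formula.} When $C$ is
polyhedral, the intrinsic volume $v_j(C)$ is the probability that
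$\Pi_C({\bf g})$ falls in the relative interior of a face of dimension $j$. The
definition extends to all closed convex cones by continuity. Let $V_C$ satisfy
$P[V_C=j]=v_j(C)$ for $0\le j\le d$, and set
\[
G_C=\|\Pi_C({\bf g})\|^2,\qquad \delta_C=E[V_C],\qquad
\tau_C^2=\Var(V_C),\qquad \sigma_C^2=\Var(G_C).
\]
The only property of intrinsic volumes that we need is the {\it Steiner
formula} \cite[Theorem 3.1 and Corollary 3.2]{MT}, in the form
\[
G_C\elaw N_1^2+\cdots+N_{V_C}^2,
\]
where the $N_i$ are i.i.d. standard normal and independent of $V_C$.
Conditioning on $V_C$ gives the following identities, also found in \cite{MT}:
\begin{equation}\label{e:moments}
E[G_C]=\delta_C,\qquad \sigma_C^2=\tau_C^2+2\delta_C,
\end{equation}
\begin{equation}\label{e:laplace}
E e^{\xi G_C}=E(1-2\xi)^{-V_C/2}<\infty\quad\mbox{for all }\xi<1/2.
\end{equation}
We drop the subscript $C$ when the cone is fixed, and replace it by $n$ along a
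sequence of cones $C_n$.

\subsection{Main contributions}

The following statement is \cite[Theorem 1.1]{GNP}.

\begin{theorem}\label{t:main}
Consider non-empty closed convex cones $C_n\subset\R^{d_n}$, $n\ge1$, with
$\delta_n\to\infty$.
\begin{enumerate}
\item[\rm 1.] For all $n$ one has $2\delta_n\le\sigma_n^2\le4\delta_n$, and
$(G_n-\delta_n)/\sigma_n$ converges in distribution to $N$.
\item[\rm 2.] Suppose also that $\liminf_n\tau_n^2/\delta_n>0$. Then
$(V_n-\delta_n)/\tau_n$ converges in distribution to $N$, and
\begin{equation}\label{e:rate}
\dK\left(\frac{V_n-\delta_n}{\tau_n},N\right)
=O\left(\frac1{\sqrt{\log\delta_n}}\right).
\end{equation}
\end{enumerate}
\end{theorem}

We deduce the whole theorem from one estimate, proved in Theorem \ref{t:trap}:
for every $\xi<1/2$,
\begin{equation}\label{e:trap}
\log Ee^{\xi(G_C-\delta_C)}\quad\mbox{lies between}\quad
\frac{\sigma_C^2\xi^2}{2}\quad\mbox{and}\quad
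\frac{\sigma_C^2\xi^2}{2(1-2\xi)}.
\end{equation}
The rate \eqref{e:rate} is a consequence of Theorem \ref{t:be}, which shows that
every cone with $\tau_C>0$ satisfies
\begin{equation}\label{e:be}
\dK\left(\frac{V_C-\delta_C}{\tau_C},N\right)\le
\frac{20}{\sqrt{\log^+(\tau_C^3/\delta_C)}},
\end{equation}
where $\log^+x=\max(\log x,0)$ and $1/0=\infty$.

\begin{remark}{\rm
The explicit bound of \cite[Theorem 5.1]{GNP} is the sum of a non-negative term
and of $48\sqrt{\delta_C/\tau_C^2}\big/\sqrt{\log^+(\tau_C^3/\delta_C)}$. Since
$\tau_C^2\le2\delta_C$, it follows from \eqref{e:be}. We do not recover the
total variation bounds of \cite{GNP} for projection lengths, which are not part
of Theorem \ref{t:main}.}
\end{remark}

\subsection{Connections with earlier work}

The proof in \cite{GNP} first bounds the total variation distance from $G_C$ to
the normal law, by Stein's method and a second order Poincar\'e inequality. The
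rate for $V_C$ comes from a separate computation with characteristic functions,
which combines that bound with a concentration inequality obtained by the
entropy method. Here \eqref{e:trap} replaces both ingredients. We keep from
\cite{GNP} the use of the Steiner formula and of Esseen's inequality.

\medskip

Recently Kabluchko \cite{Ka} proved that the CLT for $V_n$ holds as soon as
$\tau_n\to\infty$, and gave another proof of the CLT for $G_n$. He too works
with real Laplace transforms and with \eqref{e:laplace}, and he reaches the
optimal hypothesis through a Wiener chaos analysis of $G_C$. That hypothesis is
weaker than the condition $\tau_n^3/\delta_n\to\infty$ needed in \eqref{e:be},
and we do not reprove his theorem. His main theorems are stated without a rate,
and so do not contain \eqref{e:rate}.

\medskip

The control formula is due to Bou\'e and Dupuis \cite{BD} and Borell \cite{Bo}.
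Its use for convex functions of a Gaussian vector is taken from Chen \cite{Ch},
who proved that $\xi\mapsto\xi^{-1}\log Ee^{\xi F({\bf g})}$ is convex when $F$
is. This is the source of the comparison with $\sigma_C^2\xi^2/2$ in
\eqref{e:trap}, which Fern\'andez-Unzueta, Melbourne and Palafox-Castillo
\cite{FMP} used to bound the tails of $V_C$. For $\xi>0$, the other comparison
in \eqref{e:trap} sharpens \cite[Lemma 4.9]{MT}, where $4\delta_C$ stands in
place of $\sigma_C^2$. What we add is that a single linearisation gives both
comparisons with the {\it same} constant, and that this is enough for the CLTs
and for the rate. Finally, the product over rotations in Lemma \ref{l:square} is
a classical device of function theory, usually credited to Lindel\"of; see
\cite[Part III, Chapter 6]{PS}.

\subsection{Plan}

Section \ref{s:proj} proves \eqref{e:trap}, Section \ref{s:clt} deduces the two
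CLTs, and Section \ref{s:be} proves the Berry-Esseen bound. The Appendix states
the three general results of probability theory that we quote. No result of
\cite{GNP} is used.

\section{Gaussian projections on cones: a two-sided Laplace
bound}\label{s:proj}

All the convex geometry in the argument is contained in the following standard
lemma.

\begin{lemma}\label{l:taylor}
For ${\bf x},{\bf h}\in\R^d$, the remainder
\[
R({\bf x},{\bf h})=\|\Pi_C({\bf x}+{\bf h})\|^2-\|\Pi_C({\bf x})\|^2
-2\langle\Pi_C({\bf x}),{\bf h}\rangle
\]
satisfies $0\le R({\bf x},{\bf h})\le\|{\bf h}\|^2$.
\end{lemma}

\noindent{\em Proof:} Decompose ${\bf x}={\bf p}+{\bf q}$ and
${\bf x}+{\bf h}={\bf p}'+{\bf q}'$ as in \eqref{e:moreau}, with
${\bf p},{\bf p}'\in C$ and ${\bf q},{\bf q}'\in C^0$. Substituting
${\bf h}=({\bf p}'-{\bf p})+({\bf q}'-{\bf q})$ and using
$\langle{\bf p},{\bf q}\rangle=0$, we get
\begin{align*}
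\|{\bf p}'\|^2-\|{\bf p}\|^2-2\langle{\bf p},{\bf h}\rangle
&=\|{\bf p}'-{\bf p}\|^2-2\langle{\bf p},{\bf q}'\rangle\ge0,\\
\|{\bf q}'\|^2-\|{\bf q}\|^2-2\langle{\bf q},{\bf h}\rangle
&=\|{\bf q}'-{\bf q}\|^2-2\langle{\bf q},{\bf p}'\rangle\ge0.
\end{align*}
The first line is $R({\bf x},{\bf h})$, and the two lines add up to
$\|{\bf x}+{\bf h}\|^2-\|{\bf x}\|^2-2\langle{\bf x},{\bf h}\rangle
=\|{\bf h}\|^2$. \bbox

\begin{theorem}\label{t:trap}
One has $\sigma^2\le4\delta$. Moreover, for every $\xi<1/2$, the number
$\Lambda(\xi)=\log Ee^{\xi(G-\delta)}$ lies between $\sigma^2\xi^2/2$ and
$\sigma^2\xi^2/(2(1-2\xi))$.
\end{theorem}

\noindent{\em Proof:} Let ${\bf B}$ be a standard Brownian motion in $\R^d$, and
let ${\cal U}$ be the space of progressively measurable drifts ${\bf u}$ with
$\|{\bf u}\|_{\cal U}^2=E\int_0^1\|{\bf u}_t\|^2dt<\infty$. Put
${\bf U}=\int_0^1{\bf u}_t\,dt$. By the Cauchy-Schwarz inequality,
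$E\|{\bf U}\|^2\le\|{\bf u}\|_{\cal U}^2$, and the linear functional
\[
\ell({\bf u})=2E\langle\Pi_C({\bf B}_1),{\bf U}\rangle
\]
on ${\cal U}$ has norm $\kappa\le2\sqrt\delta$. For every $a>0$,
\begin{equation}\label{e:parabola}
\sup_{{\bf u}\in{\cal U}}\Big\{\xi\ell({\bf u})-\frac a2\|{\bf u}\|_{\cal U}^2\Big\}
=\sup_{r\ge0}\Big\{|\xi|\kappa r-\frac a2r^2\Big\}=\frac{\kappa^2\xi^2}{2a}.
\end{equation}
By \eqref{e:moments} and \eqref{e:laplace}, the Bou\'e--Dupuis formula (Theorem
\ref{t:bd}) applies to $F=\xi(\|\Pi_C(\cdot)\|^2-\delta)$. Expanding
$F({\bf B}_1+{\bf U})$ around ${\bf B}_1$ and using $EF({\bf B}_1)=0$, it reads
\[
\Lambda(\xi)=\sup_{{\bf u}\in{\cal U}}
\Big\{\xi\ell({\bf u})+\xi ER({\bf B}_1,{\bf U})-\frac12\|{\bf u}\|_{\cal U}^2\Big\}.
\]
Lemma \ref{l:taylor} gives
$0\le ER({\bf B}_1,{\bf U})\le\|{\bf u}\|_{\cal U}^2$. The expression in braces
therefore lies between those in \eqref{e:parabola} for $a=1$ and for
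$a=1-2\xi$, in an order that depends only on the sign of $\xi$. Hence
$\Lambda(\xi)$ lies between $\kappa^2\xi^2/2$ and $\kappa^2\xi^2/(2(1-2\xi))$.
Since $\Lambda(\xi)/\xi^2\to\sigma^2/2$ as $\xi\to0$, we conclude that
$\sigma=\kappa\le2\sqrt\delta$. \bbox

\section{Steering the Steiner formula: the two CLTs}\label{s:clt}

\subsection{Projection lengths}

\noindent{\em Proof of Part 1 of Theorem \ref{t:main}:} Theorem \ref{t:trap} and
\eqref{e:moments} show that every cone satisfies
\begin{equation}\label{e:var}
2\delta\le\sigma^2\le4\delta\quad\mbox{and}\quad\tau^2\le2\delta.
\end{equation}
In particular, $\sigma_n\to\infty$. For fixed $x\in\R$ and large $n$, the number
$\log Ee^{x(G_n-\delta_n)/\sigma_n}$ lies between $x^2/2$ and
$x^2/(2(1-2x/\sigma_n))$. It thus tends to $x^2/2$, and the continuity theorem
(Theorem \ref{t:curtiss}) gives the CLT. \bbox

\subsection{Conic intrinsic volumes}

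The passage from $G$ to $V$ is a change of variable.

\begin{proposition}\label{p:V}
Assume that $\tau>0$, and set $Y=(V-\delta)/\tau$ and $\eps=16\delta/\tau^3$.
Then
\begin{equation}\label{e:cubic}
\Big|\log Ee^{xY}-\frac{x^2}2\Big|\le\eps|x|^3\quad
\mbox{for all real $x$ with $|x|\le1/\eps$.}
\end{equation}
\end{proposition}

\noindent{\em Proof:} For $s\in\R$ let $\xi=\xi(s)=(1-e^{-2s})/2$, so that
$1-2\xi=e^{-2s}$ and $\xi^2/(1-2\xi)=\sinh^2s$. By \eqref{e:laplace},
$\log Ee^{s(V-\delta)}=\delta(\xi-s)+\Lambda(\xi)$. By Theorem \ref{t:trap},
this number lies between
\[
k_1(s)=\delta(\xi-s)+\frac{\sigma^2}2\xi^2\quad\mbox{and}\quad
k_2(s)=\delta(\xi-s)+\frac{\sigma^2}2\sinh^2s.
\]
Both functions satisfy $k_i(0)=k_i'(0)=0$ and
$k_i''(0)=\sigma^2-2\delta=\tau^2$. For $|s|\le1/4$, the derivatives
\[
\xi'''=4e^{-2s},\qquad(\xi^2)'''=4e^{-2s}-16e^{-4s},\qquad
(\sinh^2s)'''=4\sinh2s
\]
are bounded in absolute value by $7$, $44$ and $3$, respectively. As
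$\sigma^2/2\le2\delta$, we get $|k_i'''|\le95\delta$, and Taylor's formula
yields
\[
\Big|\log Ee^{s(V-\delta)}-\frac{\tau^2s^2}2\Big|\le16\delta|s|^3
\quad\mbox{for }|s|\le1/4.
\]
Take $s=x/\tau$. This is allowed when $|x|\le1/\eps$, because $1/\eps\le\tau/8$
by \eqref{e:var}. \bbox

\medskip

Under the assumptions of Part 2 of Theorem \ref{t:main} one has
$\delta_n/\tau_n^3\to0$. The CLT for $V_n$ therefore follows from
\eqref{e:cubic} and Theorem \ref{t:curtiss}, and only the rate remains to be
proved.

\section{Berry-Esseen bound for $V_C$}\label{s:be}

The estimate \eqref{e:cubic} concerns real arguments. The next lemma carries it
to the imaginary axis.

\begin{lemma}\label{l:square}
Let $Y$ be any centered random variable satisfying \eqref{e:cubic} for some
$\eps\in(0,1)$. Then $\dK(Y,N)\le19/\sqrt{\log(1/\eps)}$.
\end{lemma}

\noindent{\em Proof:} Define $T>0$ by $\eps=e^{-8T^2}$. Since $T<e^{T^2}$, we
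have $T<1/\eps$ and $\eps T^3\le1$. The function
\[
f(z)=e^{-z^2/2}Ee^{zY}-1
\]
is holomorphic in the strip $|{\rm Re}\,z|<1/\eps$. Fix $t\in(0,T]$, and let
$Q=\{x+iy:|x|\le t,\ 0\le y\le2t\}$, a square with center $it$. By
\eqref{e:cubic}, on the bottom side of $Q$ we have
\[
|f(x)|\le e^{\eps t^3}-1\le2\eps t^3,
\]
while everywhere on $Q$ we have
\[
|f(x+iy)|\le e^{(y^2-x^2)/2}Ee^{xY}+1\le e^{2t^2+1}+1\le4e^{2t^2}.
\]
Consider the product $\prod_{k=0}^3f\big(it+i^k(z-it)\big)$ of the four
rotations of $f$ about the center of $Q$. When $z$ is on the boundary of $Q$,
one of the four arguments is on the bottom side. The maximum principle,
applied at $z=it$, therefore gives
$|f(it)|^4\le2\eps t^3\,(4e^{2t^2})^3$, and so
\[
\big|Ee^{itY}-e^{-t^2/2}\big|=e^{-t^2/2}|f(it)|\le4\eps^{1/4}t^{3/4}e^{t^2}
\le4t^{3/4}e^{-T^2}.
\]
Inserting this in Esseen's inequality (Theorem \ref{t:esseen}), and using
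$T^{7/4}\le1+T^2\le e^{T^2}$, we obtain
\[
\dK(Y,N)\le\frac{32}{3\pi}T^{3/4}e^{-T^2}+\frac{24}{\pi\sqrt{2\pi}\,T}
\le\frac{6.5}{T}\le\frac{19}{\sqrt{\log(1/\eps)}},
\]
as claimed. \bbox

\begin{theorem}\label{t:be}
The bound \eqref{e:be} holds for every closed convex cone with $\tau>0$.
\end{theorem}

\noindent{\em Proof:} Let $L=\log(\tau^3/\delta)$. We may assume that $L>400$,
since otherwise the right-hand side of \eqref{e:be} is at least one. Then
$\eps=16\delta/\tau^3$ satisfies $\log(1/\eps)\ge0.99L$. Proposition \ref{p:V}
and Lemma \ref{l:square} give the bound $19/\sqrt{0.99L}\le20/\sqrt L$. \bbox

\medskip

\noindent{\em Proof of Part 2 of Theorem \ref{t:main}:} There is $c>0$ such that
$\tau_n^2\ge c\delta_n$ for all large $n$. Hence
$\tau_n^3/\delta_n\ge c^{3/2}\delta_n^{1/2}\ge\delta_n^{1/4}$ eventually, and
\eqref{e:be} then bounds the left-hand side of \eqref{e:rate} by
$40/\sqrt{\log\delta_n}$. \bbox

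\section{Appendix}

\subsection{The Bou\'e--Dupuis formula}

The following identity was proved for bounded $F$ in \cite{Bo,BD}. We quote it
under the integrability assumptions of Hariya and Watanabe \cite[Theorem 1.1
and Proposition 3.1]{HW}. It involves no convexity. For Lipschitz $F$ it amounts
to It\^o's formula and completing a square; see \cite[Lemma 1]{Ch}.

\begin{theorem}\label{t:bd}
Let ${\bf B}$ be a standard Brownian motion in $\R^d$, and let $F:\R^d\to\R$ be
measurable, with $F({\bf B}_1)$ and $e^{F({\bf B}_1)}$ integrable. Then
\[
\log Ee^{F({\bf B}_1)}=\sup_{\bf u}E\left[F\Big({\bf B}_1+\int_0^1{\bf u}_t\,dt\Big)
-\frac12\int_0^1\|{\bf u}_t\|^2dt\right],
\]
where ${\bf u}$ ranges over the $\R^d$-valued processes that are progressively
measurable for the augmented filtration of ${\bf B}$ and satisfy
$E\int_0^1\|{\bf u}_t\|^2dt<\infty$.
\end{theorem}

\subsection{Two classical results on transforms}

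\begin{theorem}[Continuity theorem, see \cite{Cu}]\label{t:curtiss}
If $Ee^{xY_n}\to e^{x^2/2}$ for all $x$ in a real neighbourhood of zero, then
$Y_n$ converges in distribution to $N$.
\end{theorem}

\begin{theorem}[Esseen's inequality, see {\cite[Section XVI.3]{Fe}}]\label{t:esseen}
For every centered random variable $Y$ and every $T>0$,
\[
\dK(Y,N)\le\frac2\pi\int_0^T\big|Ee^{itY}-e^{-t^2/2}\big|\frac{dt}t
+\frac{24}{\pi\sqrt{2\pi}\,T}.
\]
\end{theorem}

\end{document}
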